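# A short proof that Misiurewicz parameters of polynomial-like maps lie in the bifurcation locus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bianchi proved that, in a holomorphic family of polynomial-like maps of large topological degree, every Misiurewicz parameter lies in the support of $dd^cL$, where $L$ is the sum of the Lyapunov exponents. We prove this by applying the sub-mean value inequality to one explicit function. The proof uses no intersection theory of currents and no ergodic theory. It also bounds from below the failure of $L$ to be harmonic.

## 1. Introduction

A *polynomial-like map* is a proper holomorphic map $U\to V$ of degree $d\ge2$, where $U\Subset V\subset\mathbb C^k$ are open and $V$ is convex. It has *large topological degree* if $d>d^*_{k-1}$. Here $d^*_{k-1}$ is the maximal exponential growth rate, near the filled Julia set, of the mass of iterated push-forwards of positive closed $(1,1)$-currents. We use this hypothesis only through fact (F2) below.

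A *holomorphic family* over a complex manifold $M$ is a proper holomorphic map $f(\lambda,z)=(\lambda,f_\lambda(z))$ between open subsets of $M\times\mathbb C^k$, whose fibres $f_\lambda:U_\lambda\to V_\lambda$ are polynomial-like and have $U_\lambda,V_\lambda$ varying continuously. Let $\mu_\lambda$ be the equilibrium measure of $f_\lambda$, and set
$$J(\lambda,z)=\det Df_\lambda(z),\qquad C_f=\{J=0\},\qquad L(\lambda)=\int\log|J(\lambda,\cdot)|\,d\mu_\lambda .$$

A parameter $\lambda_0$ is *Misiurewicz* if there are an integer $n_0\ge1$ and a holomorphic map $\sigma$ from a neighbourhood of $\lambda_0$ to $\mathbb C^k$ such that:

1. each $\sigma(\lambda)$ is a repelling periodic point of $f_\lambda$;
2. $\sigma(\lambda_0)$ lies in the Julia set $\operatorname{supp}\mu_{\lambda_0}$;
3. $(\lambda_0,\sigma(\lambda_0))\in f^{n_0}(C_f)$, and some local branch of $f^{n_0}(C_f)$ at this point does not contain the germ of the graph of $\sigma$.

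This includes the Misiurewicz parameters of [Bi, Definition 1.1]. By Baire's theorem and the identity principle, the points $\sigma(\lambda)$ have a common period $p$ near $\lambda_0$.

**Theorem** ([Bi, Theorem A]). *In a holomorphic family of polynomial-like maps of large topological degree, every Misiurewicz parameter belongs to $\operatorname{supp}dd^cL$.*

### Previous proofs

For endomorphisms of $\mathbb P^k$ the theorem is due to Berteloot, Bianchi and Dupont [BBD, Proposition 3.7]. Their proof relies on the Green function, which is not available for polynomial-like maps.

Bianchi's proof of the general case has two parts.

- It compares $dd^cL$ with the volume growth of $f^n(C_f)$, using Pham's equilibrium current [Ph] and slicing theory.
- It bounds this volume from below by intersecting the postcritical set with exponentially many tubes. The tubes come from the Briend–Duval construction of contracting inverse branches [BD], which uses mixing and the positivity of the Lyapunov exponents.

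Berteloot–Brévard [BBr] and Berteloot–Buff [BBu] later simplified the stability theory on $\mathbb P^k$, still starting from the Green-current formula for $dd^cL$. For the theorem above, both [BBr] and the recent paper [BJX] refer to [Bi]. I know of no other proof in this generality.

### What is new

The argument of §3 replaces both parts of Bianchi's proof by one application of the sub-mean value inequality. The only inverse branch it uses is the one fixing $\sigma$. It also gives a quantitative statement, and it works under a weaker hypothesis (§5).

The auxiliary lemmas are variants of estimates of Dinh–Sibony [DS1, DS2], Pham [Ph] and Dinh–Nguyên–Sibony [DNS]. I do not claim them as new, but I prove them in full. The only dynamical results quoted are (F1) and (F2) below. Both concern a single map, and both are also used in [Bi]. The idea of zooming in at the repelling point is classical; see [BE, Ga, BBD].

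## 2. Preliminaries

The theorem is local, so we take $\lambda_0=0$ in a small ball $\Omega$, which we shrink when needed. Choose a convex open set $V$ and a compact set $E\subset V$ such that
$$U_\lambda\subset E\subset V\Subset V_\lambda\qquad(\lambda\in\overline\Omega).$$
We restrict $f$ to $f^{-1}(\Omega\times V)$. This does not change $\mu_\lambda$, the degrees, or $f^{n_0}(C_f)\cap(\Omega\times V)$. Now $J$ is bounded and $f_\lambda^{-1}(V)\subset E$.

Counting preimages with multiplicity, put
$$f_*\varphi(\lambda,z)=\sum_{f_\lambda(y)=z}\varphi(\lambda,y),\qquad \Lambda=d^{-1}f_*,\qquad I\varphi(\lambda)=\int\varphi(\lambda,\cdot)\,d\mu_\lambda .$$
Write $\Lambda_\lambda$ for the operator $\Lambda$ on the fibre over $\lambda$.

Push-forward by a finite proper holomorphic map preserves plurisubharmonic (psh) functions. Let $\mathrm{PSH}(V)$ be the set of psh functions $\not\equiv-\infty$ on $V$, with the $L^1_{\rm loc}$ topology. We use three standard properties [Hö, §3.2]:

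- this topology coincides with the weak topology of distributions;
- a sequence that is bounded above either tends to $-\infty$ locally uniformly or has a convergent subsequence;
- the function $\varphi\mapsto\max_E\varphi$ is upper semicontinuous (Hartogs' lemma).

The two facts we quote are due to Dinh and Sibony.

**(F1)** (Construction of the equilibrium measure; [DS1], [DS2, Chapter 2].) The probability measure $\mu_\lambda$ is supported in $E$ and satisfies $f_\lambda^*\mu_\lambda=d\cdot\mu_\lambda$, so that $I\Lambda=I$. For $\varphi\in\mathrm{PSH}(V)$, the functions $\Lambda_\lambda^n\varphi$ converge to the constant $\int\varphi\,d\mu_\lambda$. The convergence is in $L^1_{\rm loc}(V)$ if this constant is finite, and locally uniform if it is $-\infty$.

**(F2)** ([DS2, Theorem 2.33].) If $f_0$ has large topological degree, every $\varphi\in\mathrm{PSH}(V)$ is $\mu_0$-integrable.

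**Lemma 1.** *If $\varphi$ is psh on $\Omega\times V$, then $I\varphi$ is psh on $\Omega$ or identically $-\infty$.*

*Proof.* The function $\lambda\mapsto\max_{z\in E}\Lambda^n\varphi(\lambda,z)$ is an upper semicontinuous supremum of psh functions, so it is psh. These functions decrease with $n$, because $f_\lambda^{-1}(E)\subset E$. They are at least $I\Lambda^n\varphi=I\varphi$, and they converge to $I\varphi$ by (F1) and Hartogs' lemma. ∎

The hypersurface $f^{n_0}(C_f)$ is the zero set of the bounded holomorphic function
$$P(\lambda,z)=\prod_{f_\lambda^{n_0}(y)=z}J(\lambda,y)$$
on $\Omega\times V$. Put $v=\log|P|=f^{n_0}_*\log|J|$. Then
$$Iv=d^{n_0}L. \tag{1}$$

The next lemma says that truncating $v$ changes its integral very little. It is proved in §4.

**Lemma 2.** *After shrinking $\Omega$, there are $C,\alpha>0$ such that*
$$I\big(\max(v,-t)-v\big)\le Ce^{-\alpha t}\quad\text{on }\Omega,\text{ for all }t\ge0 .$$

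By (1) and Lemmas 1 and 2, $L$ is a bounded psh function.

## 3. Proof of the theorem

For a function $G$ of one complex variable, write
$$\Delta_rG=\frac1{2\pi}\int_0^{2\pi}G(re^{i\vartheta})\,d\vartheta-G(0).$$
If $dd^cL$ vanished near $0$, the psh function $L$ would be pluriharmonic there. It therefore suffices to find a complex line through $0$ on which $\Delta_rL>0$ for all small $r$.

The idea is the following. After zooming in $m$ times at the repelling point, the logarithm of an equation of the postcritical branch is lower over $\lambda=0$ than over $|\lambda|=r$, by an amount of order $m$. We fill this dip with a paraboloid. This gains a multiple of $m$ at the centre of the disc, while restoring plurisubharmonicity costs only $o(m)$.

### Step 1. Zooming in

Near $(0,\sigma(0))$, factor $P=h\tilde h$, where $h$ is an equation of the branch in condition 3 and $|\tilde h|\le1$. (If the graph of $\sigma$ is not contained in $f^{n_0}(C_f)$, one can simply take $h=P$ and $\tilde h=1$.) The function
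$$\tau(\lambda)=h(\lambda,\sigma(\lambda))$$
vanishes at $0$, but not identically. Restrict the family to a disc $D$ centred at $0$, in a line on which $0$ is an isolated zero of $\tau$.

Let $e^\chi>1$ be the smallest modulus of an eigenvalue of $Df_0^p(\sigma(0))$, and fix $0<b<a<\chi$. Choose affine coordinates on $\mathbb C^k$ in which $\sigma(0)=0$ and $\|Df_0^p(0)^{-1}\|<\rho$ for some $\rho<e^{-a}$. Let $g(\lambda,z)=(\lambda,g_\lambda(z))$ be the local inverse of $f^p$ fixing $(0,0)$.

After dilating the coordinates and shrinking $D$, the unit ball $B$ has the following properties:

- $B\Subset V$, and the factorization of $P$ holds near $\overline D\times\overline B$;
- $g$ maps $D\times B$ into itself;
- each $g_\lambda$ is $\rho$-Lipschitz on $B$ and fixes $\sigma(\lambda)\in B$.

Since $h$ is Lipschitz, $h\circ g^m-\tau=O(\rho^m)$. Hence $|h\circ g^m-\tau|\le e^{-am}$ on $D\times B$ for large $m$.

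Given a small $r>0$, let $m=m(r)$ be the least integer with $2e^{-bm}\le\min_{|\lambda|=r}|\tau|$. Then $m\to\infty$ as $r\to0$. For small $r$ and all $z\in B$ we obtain
$$\log|h\circ g^m|\le-am\ \text{ if }\lambda=0,\qquad\quad \log|h\circ g^m|\ge-bm\ \text{ if }|\lambda|=r. \tag{2}$$

### Step 2. The test function

Fix $K\ge a$, independent of $r$, with $e^{\alpha K}\ge d^p$. Put
$$u=\max(v,-Km)\ \text{ on }D\times V,\qquad w=\log|\tilde h\circ g^m|-bm-Km|z|^2\ \text{ on }D\times B .$$
Let $\beta=(w-u\circ g^m)^+$. Since $u\ge-Km$ and $|\tilde h|\le1$, the function $\beta$ vanishes for $|z|^2\ge1-b/K$. Extend it by zero to $D\times V$, and define
$$\boxed{\ \varphi=f^{pm}_*u+\beta+Km|z|^2.\ }$$

*The function $\varphi$ is psh on $D\times V$.* This is clear where $|z|^2>1-b/K$. On $D\times B$ we have
$$\varphi=\big(f^{pm}_*u-u\circ g^m\big)+\max\big(u\circ g^m+Km|z|^2,\ \log|\tilde h\circ g^m|-bm\big).$$
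The second term is a maximum of psh functions. The set $g^m(D\times B)$ is a connected component of $f^{-pm}(D\times B)$, on which $f^{pm}$ is injective. So the first term is the push-forward of $u$ from the other components, and it is psh too.

### Step 3. The sub-mean value inequality

Let $\psi=f_*^{pm}(u-v)+\beta\ge0$ and $Q=I(|z|^2)$. By (1) and $I\Lambda=I$,
$$I\varphi=d^{pm+n_0}L+I\psi+Km\,Q. \tag{3}$$
We estimate $I\psi$ on the circle and at the centre, using
$$w-v\circ g^m=-\log|h\circ g^m|-bm-Km|z|^2,$$
which holds wherever $v\circ g^m$ is finite.

*On the circle $|\lambda|=r$*, (2) gives $w\le v\circ g^m\le u\circ g^m$, so $\beta=0$. By Lemma 2 and the choice of $K$,
$$I\psi=d^{pm}I(u-v)\le Cd^{pm}e^{-\alpha Km}\le C .$$

*At $\lambda=0$*, for $z\in B$, either $v\circ g^m=-\infty$ and $\psi=+\infty$, or (2) gives
$$\psi\ \ge\ (u-v)\circ g^m+\beta\ \ge\ w-v\circ g^m\ \ge\ m\,(a-b-K|z|^2).$$
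Since $\psi\ge0$, it follows that
$$I\psi(0)\ge cm,\qquad c:=\int_B(a-b-K|z|^2)^+\,d\mu_0 .$$
The constant $c$ does not depend on $r$. It is positive because $0=\sigma(0)\in\operatorname{supp}\mu_0$.

By Lemma 1, $\Delta_rI\varphi\ge0$. So (3) yields
$$d^{pm+n_0}\,\Delta_rL\ \ge\ m\,(c-K\Delta_rQ)-C. \tag{4}$$
The bounded function $Q$ is upper semicontinuous by Lemma 1, so $\limsup_{r\to0}\Delta_rQ\le0$. The right side of (4) therefore tends to $+\infty$ as $r\to0$. Hence $\Delta_rL>0$ for all small $r$. ∎

## 4. Proof of Lemma 2

For Lebesgue measure in place of $\mu_\lambda$, the estimate is a change of variables. We transfer it to $\mu_\lambda$ by showing that the convergence in (F1) is exponential.

Let $\nu$ be the normalized Lebesgue measure on $E$. The change of variables formula for Lebesgue measure reads
$$\int_V(\Lambda_\lambda\varphi)\,\eta=\frac1d\int_{f_\lambda^{-1}(V)}\varphi\cdot(\eta\circ f_\lambda)\,|J(\lambda,\cdot)|^2. \tag{5}$$
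If $\eta$ is a test function, the weight $(\eta\circ f_\lambda)|J|^2$, extended by zero, is supported in $E$. It is continuous in $(\lambda,z)$ because $f$ is proper. Hence $(\lambda,\varphi)\mapsto\Lambda_\lambda\varphi$ is continuous from $\Omega\times\mathrm{PSH}(V)$ to $\mathrm{PSH}(V)$.

**Lemma 3.** *After shrinking $\Omega$, there are $C>0$ and $0<\theta<1$ such that, for all $\lambda\in\Omega$, $n\ge0$ and $\varphi\in\mathrm{PSH}(V)$,*
$$\Big\|\Lambda_\lambda^n\varphi-\int\varphi\,d\mu_\lambda\Big\|_{L^1(\nu)}\le C\theta^n\Big(\sup_V\varphi-\nu(\varphi)\Big).$$

*Proof.* By adding a constant and scaling, it suffices to prove the bound $C\theta^n$ on the compact set
$$\mathcal P=\{\varphi\in\mathrm{PSH}(V):\ \varphi\le1,\ \nu(\varphi)=0\}.$$

Let $\varphi\in\mathcal P$. By (F1) and (F2), $\Lambda_0^n\varphi$ converges to a finite constant. By Hartogs' lemma there is $s\ge1$ such that
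$$\max_E\Lambda_\lambda^{s-1}\varphi-\nu(\Lambda_\lambda^s\varphi)<\tfrac12 \tag{6}$$
for $\lambda=0$. For fixed $s$, condition (6) is open in $(\lambda,\varphi)$. Since $\mathcal P$ is compact, we can shrink $\Omega$ and find $S$ such that every $(\lambda,\varphi)\in\overline\Omega\times\mathcal P$ satisfies (6) for some $s\le S$.

As $f_\lambda^{-1}(V)\subset E$, condition (6) implies $\Lambda^s_\lambda\varphi\in\mathbb R+\frac12\mathcal P$. Iterating, we can write, for every $n$,
$$\Lambda_\lambda^n\varphi=\text{const}+2^{-j}\Lambda_\lambda^i\varphi'\qquad\text{with }\varphi'\in\mathcal P,\quad 0\le i<S,\quad j\ge\lfloor n/S\rfloor .$$
The functions $\Lambda^i_\lambda\varphi'$ with $i\le S$, $\lambda\in\overline\Omega$ and $\varphi'\in\mathcal P$ form a compact family. Therefore
$$\|\Lambda_\lambda^{n+1}\varphi-\Lambda_\lambda^n\varphi\|_{L^1(\nu)}\le C2^{-n/S}.$$
Summing this geometric series gives the result, since (F1) identifies the limit. ∎

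*Proof of Lemma 2.* Rescaling $t$, it suffices to prove the lemma for $\ell=d^{-n_0}v=\Lambda^{n_0}\log|J|$ in place of $v$. We work on one fibre, with constants independent of $\lambda$ and $t$.

Put $\ell_t=\max(\ell,-t)$. By $x^+\le e^{2x}$ and the convexity of the exponential,
$$0\le\ell_t-\ell\le e^{-2t}e^{-2\ell}\le e^{-2t}\Lambda_\lambda^{n_0}\big(|J|^{-2}\big).$$
Let $A\ge2$ be an upper bound for $|J|^2$. Formula (5) with $\eta=\mathbf 1_E$ gives $\nu(\Lambda_\lambda|J|^{-2})\le1$. It also gives $\nu(\Lambda_\lambda\xi)\le A\,\nu(\xi)$ for every Borel function $\xi\ge0$. Hence
$$\nu\big(\Lambda_\lambda^n(\ell_t-\ell)\big)\le A^{n+n_0}e^{-2t}. \tag{7}$$

Taking $n=t=0$ in (7) shows that $\nu(\ell)\ge-A^{n_0}$. Also $\ell\le\ell_t\le\log A$. So Lemma 3 applies to $\ell$ and $\ell_t$ with uniform constants, and together with (7) it gives
$$\int(\ell_t-\ell)\,d\mu_\lambda\le C\theta^n+A^{n+n_0}e^{-2t}.$$
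With $n=\lfloor t/\log A\rfloor$, both terms decay exponentially in $t$. ∎

This completes the proof of the theorem.

## 5. Complements

**A quantitative statement.** In the notation of §3, let $q$ be the order of vanishing of $\tau$ at $0$. *For every $\gamma>pq\log d/\chi$, we have*
$$\Delta_rL\ge r^\gamma\quad\text{for all sufficiently small }r.$$
Indeed, (4) gives $\Delta_rL\ge d^{-pm}$ for small $r$. Moreover $m=(q/b)\log(1/r)+O(1)$, and $b<\chi$ is arbitrary. For rational maps, related estimates on the pointwise dimension of the bifurcation measure appear in [Ga].

**A weaker hypothesis.** Large topological degree was used only at $\lambda_0$, and only to prove Lemma 2. That lemma also holds whenever $\int|J|^{-\varepsilon}d\mu_\lambda$ is bounded near $\lambda_0$ for some $\varepsilon>0$. To see this, integrate
$$\ell_t-\ell\le\varepsilon^{-1}e^{-\varepsilon t}\Lambda^{n_0}\big(|J|^{-\varepsilon}\big)$$
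against $\mu_\lambda$. So the theorem holds for every family of polynomial-like maps with this property, whatever its dynamical degrees.

**Postcritical volume.** The volume criterion [Bi, Theorem B] was not needed above, but its local dichotomy follows from Lemma 3. Applied to $\Lambda\log|J|$, the lemma gives
$$\|\Lambda^n\log|J|-L\|_{L^1(\Omega\times E)}=O(\theta^n).$$
Since $dd^c\Lambda^n\log|J|=d^{-n}f^n_*[C_f]$, every test form $\Phi$ supported in $\Omega\times\operatorname{int}E$ satisfies
$$\langle f^n_*[C_f],\Phi\rangle=d^n\langle dd^cL,\Phi\rangle+O\big((\theta d)^n\big),$$
where $L$ is viewed as a function on $\Omega\times V$. Thus $dd^cL=0$ on $\Omega$ if and only if the mass of $f^n_*[C_f]$ is $O((\theta d)^n)$ on each compact subset of $\Omega\times\operatorname{int}E$. Unlike [Bi], this argument does not relate the rate $\theta d<d$ to $d^*_{k-1}$.

## References

[BBD] F. Berteloot, F. Bianchi, C. Dupont, *Dynamical stability and Lyapunov exponents for holomorphic endomorphisms of $\mathbb P^k$*, Ann. Sci. Éc. Norm. Supér. 51 (2018), 215–262.

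[BBr] F. Berteloot, M. Brévard, *Ramification current, post-critical normality and stability of holomorphic endomorphisms of $\mathbb P^k$*, Fund. Math. 263 (2023), 253–270.

[BBu] F. Berteloot, X. Buff, *On the stability of holomorphic families of endomorphisms of $\mathbb P^k$*, Rev. Mat. Iberoam. 42 (2026), 1521–1530.

[Bi] F. Bianchi, *Misiurewicz parameters and dynamical stability of polynomial-like maps of large topological degree*, Math. Ann. 373 (2019), 901–928; arXiv:1612.02760.

[BJX] F. Bianchi, Z. Ji, J. Xie, *Equilibrium webs and stability for arbitrary families of endomorphisms of projective spaces*, arXiv:2611.06211.

[BD] J.-Y. Briend, J. Duval, *Exposants de Liapounoff et distribution des points périodiques d'un endomorphisme de $\mathbb{CP}^k$*, Acta Math. 182 (1999), 143–157.

[BE] X. Buff, A. Epstein, *Bifurcation measure and postcritically finite rational maps*, in *Complex Dynamics: Families and Friends*, A K Peters, 2009, 491–512.

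[DNS] T.-C. Dinh, V.-A. Nguyên, N. Sibony, *Exponential estimates for plurisubharmonic functions and stochastic dynamics*, J. Differential Geom. 84 (2010), 465–488.

[DS1] T.-C. Dinh, N. Sibony, *Dynamique des applications d'allure polynomiale*, J. Math. Pures Appl. 82 (2003), 367–423.

[DS2] T.-C. Dinh, N. Sibony, *Dynamics in several complex variables: endomorphisms of projective spaces and polynomial-like mappings*, in *Holomorphic Dynamical Systems*, Lecture Notes in Math. 1998, Springer, 2010, 165–294.

[Ga] T. Gauthier, *Strong bifurcation loci of full Hausdorff dimension*, Ann. Sci. Éc. Norm. Supér. 45 (2012), 947–984.

[Hö] L. Hörmander, *Notions of Convexity*, Birkhäuser, 1994.

[Ph] N.-M. Pham, *Lyapunov exponents and bifurcation current for polynomial-like maps*, arXiv:math/0512557.
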